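\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cfew}{c_{\rm few}}
\newcommand{\cmany}{c_{\rm many}}
\newcommand{\cone}{c_{\rm one}}

\begin{document}

\begin{center}
{\large\bfseries CONFIDENCE REGIONS UNDER SIGN SYMMETRY\\[2pt] WITH MANY REGRESSORS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a linear model with $n$ observations, $p$ regressors and $K$ responses, in which the rows of the error matrix are only assumed to be sign-symmetric. We ask when a confidence region for one coefficient can be valid in finite samples and yet asymptotically as narrow as the ideal region, which knows the law of the errors. We locate the boundary for Gaussian designs and the maximum norm. For fixed $K$, such regions exist if and only if $(n-p)/\sqrt n\to\infty$. They exist for all $K$ if and only if $p=o(n)$, and then they exist for every seminorm. In between, for $\log K$ up to $n$ divided by a power of $\log n$, the transition occurs at $\sqrt{n\log K}$ residual degrees of freedom. The regions that we construct are valid for every design, with no condition on variances or tails.
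\end{abstract}

\section{Introduction}

Let $Y=XB+y$ be a linear model with an $n\times p$ design $X$ and an $n\times K$ matrix of responses. Let $\theta\in\R^K$ be the first row of $B$, the other rows being nuisance parameters. We look for a confidence region
\[ \mathcal C(t)=\{\vartheta\in\R^K:\ \phi(\hat\theta-\vartheta)\le t\}, \]
where $\hat\theta$ is the least squares estimator, $\phi$ is a given seminorm and $t$ is computed from the residuals. We ask two things of the threshold $t$. It should be \emph{valid}, with coverage at least $1-\alpha$ for every $n$ whenever the rows of $y$ are sign-symmetric. It should also be \emph{efficient}: for well-behaved errors, its ratio to the ideal threshold $Q^*_\alpha$, the true upper $\alpha$-quantile of $\phi(\hat\theta-\theta)$, should tend to one.

For a single constant regressor this is the problem of \citet{ABR}. \citet{Zin} showed that their resampled quantile is not valid without a remainder. He replaced it by a valid fixed-point threshold, which is efficient for fixed $K$ and, in the maximum norm, for $\log K=o(n^{1/5})$. His paper ends by pointing to linear regression. This is the usual setting in neuroimaging, where nuisance regressors make sign flipping only approximate \citep{Winkler}. The sign-perturbed sums of \citet{CCW} remain exact in regression, but they cover all $p$ coefficients at once, so their projection on one coefficient is too wide.

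For $K=1$ our question is the finite-sample form of the problem of heteroskedasticity-robust inference \citep{White}, and the number of regressors is known to be its main obstacle. \citet{CJN} showed that the usual standard errors are inconsistent when $p$ is proportional to $n$. They proved asymptotic validity for the unbiased variance estimator of \citet{HRK} under a condition that forces $p<n/2$. \citet{KSS} and \citet{Joch} allow any ratio $p/n$ bounded away from one, at the price of a bound on the regression function. \citet{DSYZ} showed that the unbiased estimator is defined for generic designs once $n-p$ exceeds about $\sqrt{2n}$, and studied its accuracy when $n-p$ is of order $n$. Critical values that control the size in finite samples are given by \citet{PP}, while the exact tests of \citet{LB} and \citet{WWW} require exchangeable errors. We know of no earlier result that determines how many regressors are compatible with validity and efficiency together.

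We determine this for Gaussian designs and $\phi=\|\cdot\|_\infty$ (Theorem~\ref{thm:main}). For fixed $K$, valid and efficient thresholds exist if and only if
\[ \frac{n-p}{\sqrt n}\to\infty . \]
Thus all but a vanishing fraction of the observations may be spent on nuisance parameters. On the other hand, the condition $n-p\to\infty$, which suffices for Student's interval under homoskedastic normal errors, is far from enough. At the other extreme, valid and efficient thresholds exist for all $K$ if and only if $p=o(n)$. Between these two cases the transition is at
\[ n-p\asymp\sqrt{n\log K}, \]
and above it the thresholds adapt to an arbitrary covariance of the $K$ responses.

Two constructions are needed. For $p=o(n)$ we make each sign-flipped contrast orthogonal to the design by a correction that is smallest in the maximum norm. The contraction principle then bounds the effect of this correction in any seminorm (Section~\ref{sec:few}). For larger $p$ the correction is no longer small. We then use quadratic forms in the residuals, which in general must be indefinite, to recover the few features of the errors that determine their sign-flip quantile (Section~\ref{sec:many}). The matching nonexistence results are in Section~\ref{sec:below}. All proofs are given in the Supplement.

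\section{Notation}

\subsection{Data and the symmetry assumption}

The design has rank $p<n$, and $m=n-p$ is the number of residual degrees of freedom. Let $P$ be the orthogonal projection on the column space of $X$, let $M=I-P$, and let $e=MY=My$ be the residuals. For an $n\times K$ matrix $z$ with rows $z_t$ and for $u\in\R^n$ we write
\[ z[u]=\sum_tu_tz_t,\qquad u\cdot z=(u_1z_1,\dots,u_nz_n). \]
Then $\hat\theta-\theta=y[a]$, where $a$ is the first column of $X(X^\top X)^{-1}$. We rescale the first regressor so that $\|a\|_2=1$. The only assumption needed for validity is that of \citet{Zin}.

\begin{assumption}\label{ass}
Given the design, $\eps\cdot y$ has the law of $y$ for every $\eps\in\{\pm1\}^n$.
\end{assumption}

A design is called \emph{Gaussian} if, before the rescaling, its rows are i.i.d.\ centered normal vectors with a nonsingular covariance. The law of the errors may always depend on the whole design.

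\subsection{Sign patterns and resampled quantiles}

The symbols $\Prob_\eps$ and $\E_\eps$ refer to a uniform pattern $\eps\in\{\pm1\}^n$ with the data held fixed, and
\[ q_\gamma\{V(\eps)\}=\inf\{u:\Prob_\eps(V(\eps)>u)\le\gamma\}. \]
Under Assumption~\ref{ass}, $\Prob(y\in\mathcal A)=\E\,\Prob_\eps(\eps\cdot y\in\mathcal A)$ for every measurable $\mathcal A$. This gives the exact sign-flip test \citep[Lemma~3.1]{ABR}: for every statistic $T$ and $\gamma\in(0,1)$,
\begin{equation}\label{eq:exact}
\Prob\big(T(y)>q_\gamma\{T(\eps\cdot y)\}\big)=\Prob\big(\Prob_\eps(T(\eps\cdot y)\ge T(y))\le\gamma\big)\le\gamma .
\end{equation}
We abbreviate $q_\gamma(z)=q_\gamma\{\phi(z[\eps\cdot a])\}$. Thus $q_\alpha(y)$ is the exact threshold that one would use if the errors were observed.

\subsection{Confidence regions}

We fix $\alpha\in(0,1/2)$. A threshold is a function $t\in[0,\infty]$ of $X$, of $e$ and possibly of an independent randomization. It is \emph{valid} if $\Prob(\phi(y[a])>t)\le\alpha$ for every design and every law satisfying Assumption~\ref{ass}. The ideal threshold $Q^*_\alpha$ is the upper $\alpha$-quantile of $\phi(y[a])$ given the design.

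Efficiency is measured on two classes of laws with independent symmetric rows. The errors are \emph{$\Lambda$-regular} if for some covariance matrix $\Sigma$
\[ v^\top\Sigma v\le\E\langle v,y_t\rangle^2,\qquad \E\exp\langle v,y_t\rangle\le\exp(\Lambda^2v^\top\Sigma v/2)\qquad\text{for all }t\text{ and }v\in\R^K . \]
They are \emph{$\Lambda$-normal} if, more specifically, $y_t\sim N(0,\sigma_t^2\Sigma)$ with $1\le\sigma_t\le\Lambda$. The matrix $\Sigma$ is arbitrary, except that we exclude the trivial case $\phi(y[a])=0$ a.s. A sequence of thresholds is \emph{efficient} for regular (or normal) errors if $t/Q^*_\alpha\to1$ in probability as $n\to\infty$, for every fixed $\Lambda$ and every sequence of such laws. Here $p$, $K$ and $\phi$ may depend on $n$. Finally, $z_\gamma$ is the upper $\gamma$-quantile of $N(0,1)$.

\section{A threshold for few regressors}\label{sec:few}

The sum $y[u]$ is observable when $X^\top u=0$. For general $u$, let $b(u)$ be a solution of the linear program
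\[ \text{minimize }\|b\|_\infty\quad\text{subject to}\quad X^\top b=X^\top u, \]
and put $v(u)=u-b(u)$. Then
\begin{equation}\label{eq:id}
y[u]=e[v(u)]+y[b(u)].
\end{equation}
For a single constant regressor this is the identity on which \citet{ABR} and \citet{Zin} rely. In that case the last term is a multiple of $\hat\theta-\theta$, and the triangle inequality disposes of it. In regression it involves the estimation errors of all the coefficients. We compare it instead with the Rademacher average
\[ \mathcal R=\E_\eps\,\phi(y[\eps\cdot\iota]),\qquad \iota=n^{-1/2}(1,\dots,1). \]
The contraction principle makes this comparison at the cost of the factor $\sqrt n\|b(u)\|_\infty$, which explains the choice of norm. Such flat representations go back to \citet{Kashin}; see also \citet{LV}. Applied to $u=\eps\cdot\iota$, the same argument bounds $\mathcal R$ by an observable average plus a small multiple of $\mathcal R$ itself.

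For $\beta\in(0,\alpha/4)$ and $r=2\log(1/\beta)$, let
\[ \rho=3\sqrt{2rn}\,\max_{u\in\{a,\iota\}}\big(\E_\eps\|b(\eps\cdot u)\|_\infty^r\big)^{1/r}, \]
which depends only on the design. We define
\begin{equation}\label{eq:cfew}
\cfew=q_{\alpha-3\beta}\{\phi(e[v(\eps\cdot a)])\}+\frac{\rho}{1-\rho}\,\E_\eps\,\phi(e[v(\eps\cdot\iota)])
\end{equation}
if $\rho<1$, and $\cfew=\infty$ otherwise.

\begin{theorem}\label{thm:few}
The threshold $\cfew$ is valid for every seminorm. If $\rho<1$, then under Assumption~\ref{ass}, with probability at least $1-2\beta$,
\begin{equation}\label{eq:sand}
q_{\alpha-2\beta}(y)\le\cfew\le q_{\alpha-4\beta}(y)+\frac{2\rho}{1-\rho}\,\mathcal R .
\end{equation}
\end{theorem}

Let $P_{\max}=\max_tP_{tt}$ be the largest leverage, and let $\kappa\ge1$ be the supremum of $\sqrt n\|w\|_2/\|w\|_1$ over the column space of $X$. We show in the Supplement that
\begin{equation}\label{eq:rho}
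\rho\le9\kappa\sqrt{P_{\max}}\,\log(1/\beta).
\end{equation}

\begin{theorem}\label{thm:feweff}
Let $\kappa^2P_{\max}\to0$ and $\beta=\min\{\kappa^2P_{\max},\alpha/5\}$. Then $\cfew$ is efficient for normal errors, for every sequence of dimensions $K$ and seminorms $\phi$. In particular, this holds for Gaussian designs with $p=o(n)$.
\end{theorem}

\section{A threshold for many regressors}\label{sec:many}

From now on $\phi=\|\cdot\|_\infty$. Let $\mathcal V\subset\R^K$ consist of $0$, the coordinate vectors and their negatives, and let $\mathcal D=\mathcal V-\mathcal V$, so that $|\mathcal D|\le9K^2$. For $v\in\mathcal D$, the vector $f=yv\in\R^n$ is a combination of at most two columns of $y$. To first order, the quantile $q_\alpha(y)$ is determined by the sums $\sum_ta_t^2f_t^2$, provided that none of them is dominated by a few rows (Lemma~\ref{lem:comp}). So we must estimate these sums from the residuals. Since the errors are arbitrary, we must also check the proviso from the residuals.

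\subsection{Compatible errors}

Let $A_0$ and $A_1$ be symmetric $n\times n$ matrices with $A_0X=A_1X=0$, chosen without looking at $Y$. They should resemble $I$ and ${\rm diag}(na_t^2)$, respectively. For an integer $k\le n$, let $\|f\|_{(k)}$ be the Euclidean norm of the $k$ entries of $f$ that are largest in absolute value, and put
\[ T_0(f)=f^\top A_0f,\qquad T_1(f)=f^\top A_1f,\qquad T_2(f)=\|A_0f\|_{(k)} . \]
The values $T_i(yv)=T_i(ev)$ are observable. Given $\beta\in(0,\alpha)$, let $x=\log(216K^2/\beta)$. We call an $n\times K$ matrix $z$ \emph{compatible} if, for all $v\in\mathcal D$ and $i=0,1,2$, both
\[ \Prob_\eps\big(T_i(\eps\cdot zv)\ge T_i(ev)\big)\qquad\text{and}\qquad\Prob_\eps\big(T_i(\eps\cdot zv)\le T_i(ev)\big) \]
exceed $4\exp(-x)$. The compatible matrices form a confidence set for the errors up to their signs. Following \citet{BB}, we maximize over this set, with $\sup\emptyset=0$:
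\begin{equation}\label{eq:cmany}
\cmany=\sup\{q_{\alpha-\beta}(z):\ z\text{ is compatible}\}.
\end{equation}

\subsection{Asymptotic efficiency}

The matrices $A_i$ have rank at most $m$, so they cannot be close to their targets in operator norm. It is enough that their small principal submatrices are close. Writing $A^\circ$ for $A$ with its diagonal set to zero, we put
\[ \delta_k(A)=\max_{|S|\le2k}\|A^\circ_{SS}\|_\op,\qquad \psi_k(A)=\frac1k\max_{|S|\le2k}\|A^\circ_{SS}\|_F . \]

\begin{theorem}\label{thm:many}
The threshold $\cmany$ is valid for every choice of $A_0$, $A_1$, $k$ and $\beta$. Suppose moreover that $\beta\to0$, that $k\ge x$, that $A_0$ is positive semidefinite, and that, with $\tau=\delta_k(A_0)+(\|A_0\|_\op\,k\log n/n)^{1/2}$,
\begin{gather}
\max_t\big(|(A_0)_{tt}-1|+|(A_1)_{tt}-na_t^2|\big)\to0,\label{eq:D1}\\
\tau\big(\delta_k(A_1)+\sqrt n\|a\|_\infty\big)\to0,\qquad \psi_k(A_1)\sqrt x+\delta_k(A_1)\,x/k\to0.\label{eq:D2}
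\end{gather}
Then $\cmany$ is efficient for regular errors.
\end{theorem}

These conditions do not involve the errors. Prescribing the diagonal of $A_1$ imposes $n$ linear constraints on a quadratic form in $m$ variables, as in the problem of fitting an ellipsoid through random points \citep{BMMP}. For a Gaussian design we find a solution whose off-diagonal entries are typically of order $\sqrt n/m$. Its error over the $K^2$ combinations of columns is then of order $\sqrt{n\log K}/m$. The difficulty is that this must hold for errors whose sizes are chosen after seeing the design. The largest off-diagonal entries exceed the typical ones by a logarithmic factor. However, only errors concentrated on few rows can exploit them, and such errors are detected by $T_2$.

\begin{theorem}\label{thm:gauss}
Let the design be Gaussian, let $n\log(2K)/m^2\to0$, and let $\log(2K)\le n/(\log n)^{32}$ for large $n$. Then $A_0$, $A_1$, $k$ and $\beta$ can be chosen so that $\cmany$ is efficient for regular errors.
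\end{theorem}

\subsection{A closed form for one response}

We do not have a fast algorithm for the supremum in \eqref{eq:cmany}. For $K=1$ it can be avoided at the cost of a logarithmic factor in $m$. Choose $A_0$ and $A_1$ by linear programming so as to minimize the largest absolute entry $\mu$ of the two matrices $A_0-I$ and $A_1-{\rm diag}(na_t^2)$. For $\beta\in(0,\alpha/5)$ and $\nu=2\mu/\sqrt\beta$, let
\[ \cone=\max\bigg\{z_{(\alpha-5\beta)/2}\sqrt{\frac{(T_1(e)+2\nu T_0(e))_+}n},\ \ \frac{\|a\|_\infty}{\beta^{3/2}}\Big(\|A_0e\|_\infty+\nu\sqrt{2T_0(e)_+}\Big)\bigg\} \]
if $\nu\le1/2$, and $\cone=\infty$ otherwise.

\begin{proposition}\label{prop:one}
Let $K=1$. The threshold $\cone$ is valid. It is efficient for regular errors if $\|a\|_\infty(1+\mu\sqrt n)\sqrt{\log n}\to0$ and $\beta\to0$ slowly enough. In particular, this holds for Gaussian designs with $m\ge\sqrt n(\log n)^4$.
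\end{proposition}

\section{Nonexistence below $\sqrt{n\log K}$ degrees of freedom}\label{sec:below}

We now show that the conditions on $p$ cannot be relaxed. We also allow the center of the region to be moved from $\hat\theta$ to $\hat\theta-\zeta$, where $\zeta$, like $t$, is a function of $X$, of $e$ and of an independent randomization. This covers every ball that is equivariant under the maps $Y\mapsto Y+XB'$. Let $\Prob_0$ denote the law under which the entries of $y$ are i.i.d.\ standard normal, and let $Q^*_\alpha$ be its ideal threshold.

\begin{theorem}\label{thm:lower}
Let the design be Gaussian. Suppose that $\Prob(\|y[a]-\zeta\|_\infty>t)\le\alpha$ for every design and every law satisfying Assumption~\ref{ass}.
\begin{enumerate}[label=(\roman*)]
\item If $K$ is fixed and $m=O(\sqrt n)$, then $\liminf\Prob_0(t>1.1\,Q^*_\alpha)>0$.
\item If $\Gamma=\min\{n\log(2K)/m^2,\ n/m\}\to\infty$, then, for a constant $c_\alpha>0$,
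\[ \liminf\Prob_0\big(t>c_\alpha\sqrt{\log\Gamma}\;Q^*_\alpha\big)\ge\tfrac12-\alpha . \]
\item If $\liminf p/n>0$ and $\log K/n\to\infty$, then $\liminf\Prob_0(t>(1+u)Q^*_\alpha)\ge\frac12-\alpha$ for some $u>0$.
\end{enumerate}
\end{theorem}

In (i) and (ii) we move variance to rows in which $|a_t|$ is large, which the residuals fail to reveal. In (iii) we hide one column for each sign pattern among the $K$ columns, in the manner of the sparse mixtures of \citet{Ingster}.

Part (i) uses only independent normal errors with variances between $1/2$ and $2$. The obstruction is therefore heteroskedasticity itself, and it has nothing to do with heavy tails. The same pair of laws explains why $A_1$ must be indefinite whenever $m=o(n)$. By \eqref{eq:CV}, every nonnegative quadratic form in the residuals has asymptotically the same mean under both laws, while the variances of $\hat\theta$ differ by a factor of at least $1.4$. Hence no sandwich estimator with nonnegative weights determined by the design is asymptotically unbiased in this range.

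\section{The transition}\label{sec:main}

The preceding results combine into the main theorem.

\begin{theorem}\label{thm:main}
Let the design be Gaussian and $\phi=\|\cdot\|_\infty$. Consider thresholds that are both valid and efficient for normal errors.
\begin{enumerate}[label=(\alph*)]
\item For fixed $K$, they exist if and only if $(n-p)/\sqrt n\to\infty$.
\item They exist for every sequence $K=K_n$ if and only if $p/n\to0$.
\item Let $\liminf p/n>0$. They do not exist if $(n-p)/\sqrt{n\log(2K)}\to0$. They exist if this ratio tends to infinity and $\log(2K)\le n/(\log n)^{32}$ for large $n$.
\end{enumerate}
In (a) and (c) the thresholds can be taken efficient for all regular errors, and in (b) they exist for every seminorm.
\end{theorem}

\section{Discussion}

Above the transition, a finite-sample guarantee for all sign-symmetric errors costs nothing to first order. Below it, and for $m=o(n)$, every valid equivariant ball is wider than the ideal one by an unbounded factor with nonvanishing probability, even when the errors happen to be i.i.d.\ normal.

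Some questions remain open. For $K\to\infty$, Theorem~\ref{thm:main} does not decide the window $m\asymp\sqrt{n\log K}$. It also leaves a gap for $\log K$ between $n/(\log n)^{32}$ and $n$; we have not tried to optimize this exponent. We have no upper bound that matches the factor $\sqrt{\log\Gamma}$ in Theorem~\ref{thm:lower}. Our sufficient conditions for efficiency are stated for arbitrary designs, but their sharpness is proved only for Gaussian ones. Finally, the constants in our thresholds are conservative and we have not studied them numerically. A fast version of $\cmany$ for large $K$ would be needed for applications.

\clearpage
\appendix
\begin{center}
{\large\bfseries SUPPLEMENT TO ``CONFIDENCE REGIONS UNDER SIGN\\[2pt] SYMMETRY WITH MANY REGRESSORS''}
\end{center}

Throughout, $\ell=\log n$, and $C$ denotes constants that depend at most on $\Lambda$. We use the inequalities of Hoeffding, Bernstein and Sudakov--Fernique, and the following standard facts \citep{LT,BLM,Ver}.
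\begin{enumerate}[label=(F\arabic*)]
\item Let $S=\phi(\sum_t\eps_tz_t)$ and $r\ge2$. The $L^r$ norm of $\phi(\sum_t\eps_tb_tz_t)$ is at most $\|b\|_\infty\|S\|_{L^r}$ (contraction; this also holds for $r=1$). Moreover, $\|S\|_{L^r}\le\sqrt r\|S\|_{L^2}\le\sqrt{2r}\,\E S$ (Kahane--Khintchine).
\item If $A$ has zero diagonal, then $|\eps^\top A\eps|\le C(\|A\|_F\sqrt x+\|A\|_\op x)$ with probability at least $1-2\exp(-x)$ (Hanson--Wright).
\item A convex $1$-Lipschitz function of independent variables, each lying in an interval of length $b$, exceeds its mean by $bu$ with probability at most $\exp(-u^2/2)$ (Talagrand).
\item The singular values of an $i\times j$ standard Gaussian matrix with $i\ge j$ lie within $\sqrt j+u$ of $\sqrt i$ with probability at least $1-2\exp(-u^2/2)$.
\end{enumerate}

\section{Proofs for Section~\ref{sec:few}}

\subsection*{Technical lemma}

\begin{lemma}\label{lem:gq}
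Let $Z$ be a centered Gaussian vector such that $\phi(Z)$ is not a.s.\ zero, and let $g_\gamma$ be the upper $\gamma$-quantile of $\phi(Z)$. Then
\[ \Prob(\phi(Z)>g_\gamma)=\gamma,\qquad|g_\gamma-g_{\gamma'}|\le\tfrac32\,g_{1/2}\,|z_\gamma-z_{\gamma'}|,\qquad\E\phi(Z)\le2g_{1/2}. \]
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $\phi(Z)$ as a function of a standard Gaussian vector. The first claim and the bound $|g_\gamma-g_{\gamma'}|\le L|z_\gamma-z_{\gamma'}|$ are Lemma~D.3 of \citet{Zin}, a consequence of Gaussian isoperimetry. By the Hahn--Banach theorem, $\phi(Z)$ dominates the absolute value of a centered normal variable with standard deviation $L$. Hence $g_{1/2}\ge z_{1/4}L\ge2L/3$. Integrating $g_\gamma\le g_{1/2}(1+\frac32(z_\gamma)_+)$ over $\gamma$ gives the last claim.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:few}}

We may assume that $\rho<1$. For $u\in\{a,\iota\}$ let $D_u(y)=\E_\eps\,\phi(y[b(\eps\cdot u)])^r$, and let $\sigma$ be a second uniform pattern. By (F1), for each $b\in\R^n$,
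\[ \E_\sigma\,\phi\big((\sigma\cdot y)[b]\big)^r\le\big(\|b\|_\infty\sqrt{2rn}\;\mathcal R\big)^r . \]
Therefore $\E_\sigma D_u(\sigma\cdot y)\le3^{-r}(\rho\mathcal R)^r\le\beta^2(\rho\mathcal R)^r$. The average $\mathcal R$ does not change when signs are flipped. So Markov's inequality and Assumption~\ref{ass} show that the event
\[ \Omega=\{D_a(y)\le\beta(\rho\mathcal R)^r,\ \ D_\iota(y)\le\beta(\rho\mathcal R)^r\} \]
has probability at least $1-2\beta$. On $\Omega$, identity \eqref{eq:id} with the inequalities of Jensen and Markov gives
\[ \big|\E_\eps\phi(e[v(\eps\cdot\iota)])-\mathcal R\big|\le\rho\mathcal R,\qquad \Prob_\eps\Big(\big|\phi(e[v(\eps\cdot a)])-\phi(y[\eps\cdot a])\big|>\rho\mathcal R\Big)\le\beta . \]
By the first bound, the second term of \eqref{eq:cfew} lies between $\rho\mathcal R$ and $\rho\mathcal R(1+\rho)/(1-\rho)$. By the second bound, the first term lies between $q_{\alpha-2\beta}(y)-\rho\mathcal R$ and $q_{\alpha-4\beta}(y)+\rho\mathcal R$. Adding these proves \eqref{eq:sand}. Then \eqref{eq:exact} gives $\Prob(\phi(y[a])>\cfew)\le2\beta+(\alpha-2\beta)=\alpha$. \qed

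\subsection*{Proof of \eqref{eq:rho} and Theorem~\ref{thm:feweff}}

By duality, $\|b(u)\|_\infty$ is the supremum of $\langle u,w\rangle$ over the vectors $w$ in the column space of $X$ with $\|w\|_1\le1$. It is therefore at most $\kappa\|Pu\|_2/\sqrt n$. For a unit vector $u$ we have $\E_\eps\|P(\eps\cdot u)\|_2^2=\sum_tu_t^2P_{tt}\le P_{\max}$. So (F1) yields $\rho\le3\sqrt2\,r\kappa\sqrt{P_{\max}}$, which implies \eqref{eq:rho}. Under the assumptions of the theorem, $\beta$, $\rho$ and $P_{\max}$ all tend to zero.

Let $s^2=\sum_ta_t^2\sigma_t^2\ge1$ and $Z\sim N(0,s^2\Sigma)$, so that $Q^*_\alpha=g_\alpha$. Lemma~\ref{lem:gq} gives $\E\mathcal R\le\Lambda\E\phi(Z)\le2\Lambda g_\alpha$. Hence the last term in \eqref{eq:sand} is $o_P(g_\alpha)$.

For fixed patterns $\eps$ and $\eps'$, the pair $(y[\eps\cdot a],y[\eps'\cdot a])$ has the law of $(Z,\varrho Z+\sqrt{1-\varrho^2}Z')$. Here $Z'$ is an independent copy of $Z$ and $\varrho=s^{-2}\sum_t\eps_t\eps_t'a_t^2\sigma_t^2$. By the Hermite expansion, a function of the first vector and a function of the second have correlation at most $|\varrho|$. Since $a=Pa$, we have $a_t^2\le P_{tt}$, and so for every $\gamma\in(0,1)$
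\[ {\rm Var}\ \Prob_\eps\big(\phi(y[\eps\cdot a])>g_\gamma\big)\le\E|\varrho|\le\Lambda\|a\|_\infty\le\Lambda\sqrt{P_{\max}}\to0 . \]
The mean of this conditional probability is $\gamma$. Hence, for each small $u>0$, both quantiles in \eqref{eq:sand} lie in $[g_{\alpha+u},g_{\alpha-u}]$ with probability tending to one. Lemma~\ref{lem:gq} now gives $\cfew/g_\alpha\to1$.

The column space of a Gaussian design is uniformly distributed. For $p\le n/2$, the theorem of \citet{Kashin} states that $\kappa\le C$ with probability tending to one. Also, (F4) and a union bound give $P_{\max}\le C(p+\ell)/n$ with probability tending to one. This proves the last claim. \qed

\section{Proofs for Section~\ref{sec:many}}

\subsection*{Quadratic forms in random signs}

The following lemma adapts the block decomposition of \citet{KW}. We keep track of the Frobenius norms and of the leading block separately, which avoids a logarithmic loss.

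\begin{lemma}\label{lem:quad}
Let $A$ be symmetric, $f\in\R^n$ and $1\le x\le k$, and write $\delta=\delta_k(A)$ and $\psi=\psi_k(A)$. Each of the following bounds holds with $\Prob_\eps$-probability at least $1-4\exp(-x)$:
\begin{gather}
\Big|(\eps\cdot f)^\top A(\eps\cdot f)-\sum_tA_{tt}f_t^2\Big|\le C\delta\|f\|_{(k)}\|f\|_2+C\big(\psi\sqrt x+\delta x/k\big)\|f\|_2^2,\label{eq:qa}\\
\|A(\eps\cdot f)\|_{(k)}\ge\|f\|_{(k)}\min_tA_{tt}-C\delta\|f\|_2 .\label{eq:qb}
\end{gather}
\end{lemma}

\begin{proof}
Order the indices by decreasing $|f_t|$ and cut them into blocks $S_1,S_2,\dots$ of size $k$, the last one possibly smaller. Let $f^i$ be the restriction of $f$ to $S_i$, and let $f'=f-f^1$. Then $\|f^1\|_2=\|f\|_{(k)}$, and $\|f^i\|_\infty^2\le\|f^{i-1}\|_2^2/k$ gives
\begin{equation}\label{eq:blocks}
\sum_{i\ge2}\|f^i\|_\infty^2\le\|f\|_2^2/k .
\end{equation}
Each block $A^\circ_{S_iS_j}$ has operator norm at most $\delta$ and Frobenius norm at most $k\psi$. We treat three terms.

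First, $|(\eps\cdot f^1)^\top A^\circ(\eps\cdot f^1)|\le\delta\|f^1\|_2^2$.

Second, given the signs on $S_1$, the term $(\eps\cdot f^1)^\top A^\circ(\eps\cdot f')$ is a Rademacher sum. By \eqref{eq:blocks}, its variance is at most $\delta^2\|f^1\|_2^2\|f\|_2^2/k$. Since $x\le k$, its absolute value is at most $\sqrt2\,\delta\|f^1\|_2\|f\|_2$ with probability at least $1-2\exp(-x)$.

Third, $(\eps\cdot f')^\top A^\circ(\eps\cdot f')=\eps^\top A'\eps$ with $A'_{st}=f'_sA^\circ_{st}f'_t$. By \eqref{eq:blocks}, $\|A'\|_F\le\psi\|f\|_2^2$. For a unit vector $u$,
\[ |u^\top A'u|\le\delta\Big(\sum_{i\ge2}\|f^i\|_\infty\|u_{S_i}\|_2\Big)^2\le\delta\|f\|_2^2/k . \]
Applying (F2) to $A'$ completes the proof of \eqref{eq:qa}.

For \eqref{eq:qb}, note that $\|f^1\|_2\|A(\eps\cdot f)\|_{(k)}\ge(\eps\cdot f^1)^\top A(\eps\cdot f)$. The right-hand side is $\sum_{t\in S_1}A_{tt}f_t^2$ plus the first two terms above.
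\end{proof}

\subsection*{Comparison with a Gaussian maximum}

We need a Gaussian approximation with a relative error, which holds even when $\log K$ is almost of order $n$. The proof combines the smooth maximum, as used by \citet{Chat} for the Sudakov--Fernique inequality, with a martingale embedding in the spirit of \citet{EMZ}.

\begin{lemma}\label{lem:comp}
Let $w$ be an $n\times K$ matrix, let $Z$ be a centered Gaussian vector in $\R^K$, and put $s_v^2=\E\langle v,Z\rangle^2$. Suppose that $9K^2\exp(-k)\le\eta\le1/2$ and that
\[ \big|\|wv\|_2^2-s_v^2\big|\le\eta s_v^2,\qquad\|wv\|_{(k)}\le\eta s_v\qquad\text{for all }v\in\mathcal D . \]
Then for every $u\in\R$
\[ \big|\E_\eps(\|w[\eps]\|_\infty-u)_+-\E(\|Z\|_\infty-u)_+\big|\le C\sqrt\eta\;\E\|Z\|_\infty . \]
\end{lemma}

\begin{proof}
\emph{The embedding.} Let $W_1,\dots,W_n$ be independent Brownian motions and let $\tau_t$ be the exit time of $W_t$ from $(-1,1)$. The function $\varpi(r)=\Prob(\tau_1>r)$ has integral one and satisfies $\varpi(r)\le C\exp(-r)$. The martingale $S(r)=\sum_tW_t(r\wedge\tau_t)w_t$ has a terminal value $S(\infty)$ distributed as $w[\eps]$. The quadratic variation of $\langle v,S\rangle$ grows at the rate
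\[ J_v(r)=\sum_t(wv)_t^2\,\mathbf 1\{\tau_t>r\}. \]
The $k$ largest of the weights $(wv)_t^2$ sum to at most $\eta^2s_v^2$. The remaining weights form a vector $h$ with $\|h\|_\infty\le\eta^2s_v^2/k$, so that $\|h\|_2^2\le2\eta^2s_v^4/k$. By symmetrization and Doob's inequality, $\sup_r|\sum_th_t(\mathbf 1\{\tau_t>r\}-\varpi(r))|$ has mean at most $4\|h\|_2$. By the bounded differences inequality, it exceeds its mean by more than $\sqrt k\|h\|_2$ with probability at most $\exp(-2k)$. Hence, with probability at least $1-\eta$,
\begin{equation}\label{eq:J}
|J_v(r)-\varpi(r)s_v^2|\le9\eta s_v^2\qquad\text{for all }r\ge0\text{ and }v\in\mathcal D .
\end{equation}
Let $H=\log(1/\eta)$, and let $\nu$ be the minimum of $H$ and the first time at which \eqref{eq:J} fails. Then $\Prob(\nu<H)\le\eta$.

\emph{After time $\nu$.} Given the past at $\nu$, the increments $W_t(\tau_t)-W_t(\nu\wedge\tau_t)$ are independent and centered. They are bounded by $2$ and vanish when $\tau_t\le\nu$. By symmetrization and contraction, we may replace those with $\tau_t>\nu$ by standard normal variables at the cost of a constant factor. The Sudakov--Fernique inequality on the index set $\mathcal V$ then gives
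\begin{equation}\label{eq:after}
\E\|S(\infty)-S(\nu)\|_\infty\le C\,\E\Big[\max_{v:s_v>0}\frac{J_v(\nu)^{1/2}}{s_v}\Big]\,\E\|Z\|_\infty\le C\sqrt\eta\;\E\|Z\|_\infty .
\end{equation}
Here we used that $J_v(\nu)/s_v^2$ is always at most $2$, and at most $\varpi(H)+9\eta\le C\eta$ under \eqref{eq:J}.

\emph{Before time $\nu$.} For $\lambda>0$ let
\[ F(\xi)=\lambda^{-1}\log\sum_{v\in\mathcal V}\exp\big(\lambda(\langle v,\xi\rangle-u\mathbf 1\{v\ne0\})\big),\qquad F_b(\xi)=\E F(\xi+\sqrt b\,Z). \]
The function $F$ is convex and $1$-Lipschitz for $\|\cdot\|_\infty$, and it converges uniformly to $(\|\xi\|_\infty-u)_+$ as $\lambda\to\infty$. Its Hessian is $\lambda$ times the covariance matrix of a distribution on $\mathcal V$. It is thus a nonnegative combination of the matrices $vv^\top$ with $v\in\mathcal D$. Therefore
\[ \nabla^2F_b=\sum_{v\in\mathcal D}\omega_v\,vv^\top,\qquad\partial_bF_b=\frac12\sum_{v\in\mathcal D}\omega_vs_v^2, \]
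with bounded functions $\omega_v\ge0$. Put $b_\pm(r)=\int_r^H(\varpi\pm9\eta)_+$. By It\^o's formula, $F_{b_\pm(r)}(S(r))$ has the drift
\[ \frac12\sum_{v\in\mathcal D}\omega_v\big\{J_v(r)-(\varpi(r)\pm9\eta)_+\,s_v^2\big\}. \]
Before $\nu$, this drift is nonpositive for the sign $+$ and nonnegative for the sign $-$. We also have $F\le F_b\le F+\sqrt b\,\E\|Z\|_\infty$ and $b_-(\nu)\le\mathbf 1\{\nu<H\}$. Optional stopping yields
\[ F_{b_-(0)}(0)-\eta\,\E\|Z\|_\infty\le\E F(S(\nu))\le F_{b_+(0)}(0). \]
Finally, $|b_\pm(0)-1|\le9\eta H+C\eta\le C\sqrt\eta$ and $|F_b(0)-\E F(Z)|\le|\sqrt b-1|\,\E\|Z\|_\infty$. We combine these bounds with \eqref{eq:after} and let $\lambda\to\infty$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:many}}

\emph{Validity.} Compatibility consists of at most $54K^2$ conditions. By \eqref{eq:exact}, the true matrix $y$ violates each of them with probability at most $4\exp(-x)$. So $y$ is compatible with probability at least $1-\beta$, and then $\cmany\ge q_{\alpha-\beta}(y)$. A second use of \eqref{eq:exact} proves validity.

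\emph{The true errors.} Let $Z$ be a centered Gaussian vector with the covariance of $y[a]$. Define $s_v$ as in Lemma~\ref{lem:comp} and $g_\gamma$ as in Lemma~\ref{lem:gq}. As $s_v^2\ge v^\top\Sigma v$, the entries of $yv$ are independent and sub-Gaussian with parameter $\Lambda s_v$. Since $\sqrt n\|a\|_\infty\ge1$, and $\|A_0\|_\op\ge1/2$ for large $n$, condition \eqref{eq:D2} implies $\tau\to0$ and $\|a\|_\infty\sqrt x\to0$.

We claim that, outside an event of probability $C\beta$, the matrix $y$ is compatible and for all $v\in\mathcal D$
\begin{equation}\label{eq:true}
\|yv\|_2\le C\sqrt n\,s_v,\qquad\|a\cdot yv\|_2^2=(1+o(1))s_v^2,\qquad T_2(yv)\le C\tau\sqrt n\,s_v .
\end{equation}
Here and below the terms $o(1)$ are bounded by a deterministic null sequence. For one $v$, Bernstein's inequality gives the first two bounds outside probability $C\exp(-x)$. For the third, $T_2(yv)$ is the supremum of $\langle A_0u,yv\rangle$ over the $k$-sparse unit vectors $u$. For these vectors,
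\[ \|A_0u\|_2^2\le\|A_0\|_\op\,u^\top A_0u\le2\|A_0\|_\op \]
when $n$ is large. Take a $1/2$-net on each support, with at most $(5n)^k$ points in total. A union bound gives $T_2(yv)\le Cs_v(\|A_0\|_\op k\ell)^{1/2}$ outside probability $\exp(-k)\le\exp(-x)$. A further union bound over $\mathcal D$ proves the claim.

\emph{Compatible errors.} We work on this event. Let $z$ be compatible, and let $f=zv$. Suppose that $T_i(\eps\cdot f)$ lies in some interval with probability at least $1-4\exp(-x)$. Then compatibility forces $T_i(yv)$ into the same interval. So the bounds of Lemma~\ref{lem:quad} for $f$ are satisfied by the observed statistics. We use this three times.

Since $\psi_k(A_0)\le\sqrt{2/k}\,\delta_k(A_0)$, inequality \eqref{eq:qa} for $A_0$ gives $T_0(yv)=(1+o(1))\|f\|_2^2$. This also holds for $z=y$, and hence $\|f\|_2\le C\sqrt n\,s_v$ by \eqref{eq:true}.

Next, \eqref{eq:qb} for $A_0$ and \eqref{eq:true} give $\|f\|_{(k)}\le C\tau\sqrt n\,s_v$.

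Finally, we insert these two bounds in \eqref{eq:qa} for $A_1$. By \eqref{eq:D1} and \eqref{eq:D2},
\[ T_1(yv)=n\|a\cdot f\|_2^2+o(1)\,ns_v^2 . \]
Comparing again with the case $z=y$, we conclude that, uniformly over compatible $z$ and $v\in\mathcal D$,
\[ \|a\cdot zv\|_2^2=(1+o(1))s_v^2,\qquad\|a\cdot zv\|_{(k)}\le C\tau\sqrt n\|a\|_\infty s_v=o(1)\,s_v . \]

\emph{Completion of the proof.} We have $9K^2\exp(-k)\le\beta\to0$, so Lemma~\ref{lem:comp} applies to $w=a\cdot z$. By Lemma~\ref{lem:gq}, its error is at most $\epsilon^2g_{1/2}$ for a deterministic $\epsilon\to0$. The function $u\mapsto\E(V-u)_+$ is the integrated tail of a random variable $V$. Taking its differences over intervals of length $\epsilon g_{1/2}$, we obtain for all $u$
\[ \Prob(\|Z\|_\infty>u+\epsilon g_{1/2})-2\epsilon\le\Prob_\eps(\|z[\eps\cdot a]\|_\infty>u)\le\Prob(\|Z\|_\infty>u-\epsilon g_{1/2})+2\epsilon . \]
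Lemma~\ref{lem:gq} shows that $q_{\alpha-\beta}(z)=(1+o(1))g_\alpha$ uniformly in $z$. Thus $\cmany/g_\alpha\to1$ in probability. Taking $z=y$ and averaging, we see that $\Prob(\|y[a]\|_\infty>u)$ obeys the same bounds up to an additional $C\beta$. Hence $Q^*_\alpha/g_\alpha\to1$ as well. \qed

\subsection*{Gaussian designs}

\begin{lemma}\label{lem:rep}
Let the design be Gaussian and $d\le m$. From $X$ and an independent randomization one can construct a standard Gaussian vector $\xi\in\R^n$ and a standard Gaussian $n\times d$ matrix $G$, independent of each other, such that
\[ X^\top G=0,\qquad a=(\xi-\Pi\xi)/\|\xi-\Pi\xi\|_2, \]
where $\Pi$ is the projection on the column space of $G$.
\end{lemma}

\begin{proof}
Choose a uniform $d$-dimensional subspace $E$ of the range of $M$. The pair $(a,E)$ consists of a unit vector and a subspace orthogonal to it, and its law is invariant under orthogonal maps. The same is true of the pair formed from independent $\xi$ and $G$ as in the statement. The orthogonal group acts transitively on such pairs, so the two laws coincide. It remains to draw $(\xi,G)$ from its conditional law given the pair.
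\end{proof}

\begin{lemma}\label{lem:design}
Let the design be Gaussian, $d\le\min\{m,n/\ell\}$, $n/d^2\to0$ and $k\ell/d\to0$. One can construct symmetric matrices $A_0$ and $A_1$, with $A_0$ positive semidefinite and $A_0X=A_1X=0$, such that with probability tending to one
\begin{gather*}
\sqrt n\|a\|_\infty\le C\sqrt\ell,\qquad\max_t\big(|(A_0)_{tt}-1|+|(A_1)_{tt}-na_t^2|\big)\le C\ell^{3/2}\sqrt{d/n},\\
\|A_0\|_\op\le Cn/d,\qquad\delta_k(A_0)\le C\sqrt{k\ell/d},\\
\delta_k(A_1)\le C\ell^{5/2}\sqrt{nk}/d,\qquad\psi_k(A_1)\le C\big(\sqrt n/d+\ell^{3/2}/\sqrt k\big).
\end{gather*}
\end{lemma}

\begin{proof}
Take $\xi$ and $G$ from Lemma~\ref{lem:rep}, and write the rows of $G$ as $\sqrt d\,\omega_tu_t$ with unit vectors $u_t$. Let $R_{st}=\langle u_s,u_t\rangle$ and $\Phi_t=u_tu_t^\top-I/d$. The Gram matrix $H$ of $\Phi_1,\dots,\Phi_n$ has the entries $H_{st}=R_{st}^2-1/d$. All bounds below hold with probability tending to one.

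\emph{Properties of $G$.} By (F4) and a union bound over the sets $S$ of each size, the singular values of $G$ lie in $[\sqrt n/2,2\sqrt n]$, and
\begin{equation}\label{eq:rip}
\max_t|\omega_t-1|\le C\sqrt{\ell/d},\qquad\|R^\circ_{SS}\|_\op\le C\sqrt{|S|\ell/d}\quad\text{for }|S|\le3k .
\end{equation}
In particular, $R_{st}^2\le C\ell/d$ for $s\ne t$. Given $u_s$ and $u_t$, the variables $R_{si}^2R_{it}^2$ with $i\notin\{s,t\}$ are independent, with means at most $3/d^2$. We truncate them at $C\ell^2/d^2$ and apply Hoeffding's inequality. The two remaining terms are at most $C\ell/d\le Cn/d^2$. This gives
\begin{equation}\label{eq:four}
\max_{s\ne t}\sum_iR_{si}^2R_{it}^2\le Cn/d^2 .
\end{equation}
We also use the kernel concentration lemma of \citet{BMMP}. For $n$ independent uniform unit vectors in $\R^d$, it bounds the operator norm of $(R_{st}^2-\E R_{st}^2)_{s,t}$ by $C(1/d+\sqrt{n/d^2}+n/d^2)$, with probability tending to one. Since $\E H=(1-1/d)I$, it follows that $\|H^{-1}\|_\op\le2$. From now on we condition on $G$.

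\emph{The construction.} Let $\chi=\E\min(\xi_1^2,4\ell)\le1$ and $h_t=\min(\xi_t^2,4\ell)-\chi$. The $h_t$ are independent and centered, have variance at most $2$, and lie in an interval of length $4\ell$. Define
\[ c=H^{-1}h,\qquad W=\sum_ic_i\Phi_i,\qquad A_0=GG^\top/d,\qquad A_1=G(\chi I+W)G^\top/d, \]
with $c=0$ if $H$ is singular. The bounds on $A_0$ follow from the properties of $G$. Put $\Psi_{st}=u_s^\top Wu_t$. Then
\[ (A_1)_{st}=\omega_s\omega_t(\chi R_{st}+\Psi_{st}),\qquad\Psi_{st}=\sum_ic_i(R_{si}R_{it}-R_{st}/d). \]

\emph{The diagonal.} We have $\Psi_{tt}=(Hc)_t=h_t$ and $\max_t\xi_t^2\le4\ell$, so $(A_1)_{tt}=\omega_t^2\xi_t^2$. Since $\Pi_{tt}\le Cd/n$, we have $\|\Pi\xi\|_\infty\le C\sqrt{d\ell/n}$. Also $\|\xi-\Pi\xi\|_2^2=n+O(d)$, because $d/\sqrt n\to\infty$. Hence $|na_t^2-\xi_t^2|\le C\ell\sqrt{d/n}$ for all $t$. Together with \eqref{eq:rip} and $1/d\le d/n$, this proves the first line of the lemma.

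By \eqref{eq:rip}, the matrix $R$ satisfies the bounds claimed for $\delta_k(A_1)$ and $\psi_k(A_1)$. It remains to prove them for $\Psi$.

\emph{The Frobenius norms.} Fix $S$ with $|S|\le2k$. The map $h\mapsto\|\Psi^\circ_{SS}\|_F$ is a seminorm. It is $3$-Lipschitz, because
\[ \|\Psi_{SS}\|_F\le\|R_{SS}\|_\op\|W\|_F\le2\|W\|_F,\qquad\|W\|_F^2=h^\top H^{-1}h\le2\|h\|_2^2 . \]
By \eqref{eq:four}, $\E\Psi_{st}^2\le Cn/d^2$ for $s\ne t$, so the mean of this seminorm is at most $Ck\sqrt n/d$. Now (F3) and a union bound over $S$ give
\[ k\,\psi_k(\Psi)\le Ck\sqrt n/d+C\ell\sqrt{k\ell}. \]

\emph{The operator norms.} Let $v$ be a unit vector supported on a set $S$ with $|S|\le2k$, and let $w=R^\circ v$. Expanding $(Rv)_i^2=(v_i+w_i)^2$, we find
\[ v^\top\Psi^\circ v=\sum_ic_i\Big\{2v_iw_i+w_i^2-\sum_{s\ne i}v_s^2R_{si}^2-\frac{\langle v,w\rangle}d\Big\}. \]
Let $J$ be the union of $S$ and the indices of the $k$ largest $|w_i|$. By \eqref{eq:rip}, $\|w_J\|_2\le C\sqrt{k\ell/d}$, and so $w_i^2\le C\ell/d$ for $i\notin J$. Write the vector in braces as $b+b'$, where $b_i=(2v_iw_i+w_i^2)\mathbf 1\{i\in J\}$. Neither part depends on $h$, and
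\[ \|b\|_1\le C\sqrt{k\ell/d},\qquad\|b'\|_\infty\le C\ell/d . \]
Hoeffding's inequality gives $\|c\|_\infty\le C\ell^{3/2}$. Hence, for all $v$,
\[ |\langle c,b\rangle|\le C\ell^2\sqrt{k/d}\le C\ell^2\sqrt{nk}/d . \]
Next, $\langle c,b'\rangle=\langle h,H^{-1}b'\rangle$ with $\|H^{-1}b'\|_2\le C\ell\sqrt n/d$. Take a $1/4$-net of the unit sphere on each support of size $2k$, with at most $(9n)^{2k}$ points in total. By Hoeffding's inequality and a union bound,
\[ |\langle c,b'\rangle|\le C\ell\cdot\frac{\ell\sqrt n}d\cdot\sqrt{k\ell} \]
for all $v$ in these nets. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on a $1/4$-net. Thus $\delta_k(\Psi)\le C\ell^{5/2}\sqrt{nk}/d$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:gauss}}

Let $\beta\to0$ so slowly that $x=2\log(2K)+\log(54/\beta)$ satisfies $nx/m^2\to0$ and $x\le3n/\ell^{32}$. Put
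\[ \epsilon=\max\{\sqrt{nx}/m,\ 1/\ell\}\to0,\qquad d=\lceil\sqrt{nx}/\epsilon\rceil,\qquad k=\lceil x\ell^5\rceil . \]
For large $n$ we have $d\le m$, $n/d^2\le\epsilon^2$, $d\le4n/\ell^{15}$ and $k\ell/d\le4\epsilon/\ell^{10}$. So Lemma~\ref{lem:design} applies. With probability tending to one, it gives \eqref{eq:D1} and
\[ \tau\le C\sqrt\epsilon\,\ell^{-5},\qquad\delta_k(A_1)\le C\epsilon\ell^5,\qquad\sqrt n\|a\|_\infty\le C\sqrt\ell,\qquad\psi_k(A_1)\sqrt x\le C(\epsilon+1/\ell). \]
Since $x/k\le\ell^{-5}$, these bounds imply \eqref{eq:D2}. It remains to apply Theorem~\ref{thm:many} conditionally on the design and the randomization. \qed

\subsection*{Proof of Proposition~\ref{prop:one}}

We may assume that $\nu\le1/2$. Let $\varsigma=\|a\cdot y\|_2$, and let $j$ be the first index that maximizes $|y_t|$. Neither changes when signs are flipped. Under random sign flips, each of the differences $T_0-\|y\|_2^2$ and $T_1-n\varsigma^2$ has mean at most $\mu\|y\|_2^2$ in absolute value and variance at most $2\mu^2\|y\|_2^4$. The difference $(A_0y)_j-y_j$ has second moment at most $\mu^2\|y\|_2^2$. By Chebyshev's inequality, with probability at least $1-3\beta$,
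\begin{equation}\label{eq:cheb}
\max\big\{|T_0(e)-\|y\|_2^2|,\ |T_1(e)-n\varsigma^2|\big\}\le\nu\|y\|_2^2,\qquad\|y\|_\infty\le\|A_0e\|_\infty+\nu\|y\|_2 .
\end{equation}
On this event $\|y\|_2^2\le2T_0(e)$, and therefore
\[ \cone\ge\max\{z_{(\alpha-5\beta)/2}\,\varsigma,\ \beta^{-3/2}\|a\cdot y\|_\infty\}. \]
This maximum is at least $q_{\alpha-3\beta}(y)$. Indeed, if $\|a\cdot y\|_\infty\le\beta\varsigma$, the Berry--Esseen inequality, whose constant is less than one, bounds the sign-flip probability of exceeding the first term by $\alpha-5\beta+2\beta$. Otherwise the second term exceeds $\varsigma/\sqrt\beta$, and Chebyshev's inequality gives the bound $\beta\le\alpha-3\beta$. Validity now follows from \eqref{eq:exact}.

For regular errors, let $s^2={\rm Var}\,y[a]$. The hypothesis implies $\|a\|_\infty\to0$ and $\mu\to0$. Hence $\varsigma/s\to1$ in probability, and $Q^*_\alpha/s\to z_{\alpha/2}$ by Lyapunov's theorem. Also $\|y\|_2=O_P(\sqrt n\,s)$. The rows of $A_0$ have norm at most $1+\mu\sqrt n$, so $\|A_0e\|_\infty=O_P((1+\mu\sqrt n)\sqrt\ell\,s)$. Let $\beta\to0$ slowly enough. By \eqref{eq:cheb}, the first term of $\cone$ is then $(z_{\alpha/2}+o_P(1))s$ and the second is $o_P(s)$.

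For a Gaussian design, apply Lemma~\ref{lem:design} with $k=1$ and $d=\lceil\sqrt n\,\ell^4\rceil$. It gives $\mu\le C\ell^{-3/2}$ and $\sqrt n\|a\|_\infty\le C\sqrt\ell$, which imply the hypothesis. \qed

\section{Proofs for Sections~\ref{sec:below} and~\ref{sec:main}}

\subsection*{Proof of Theorem~\ref{thm:lower}}

In each part we construct a sign-symmetric law $\Prob_1$ whose residuals resemble those under $\Prob_0$. We write $L=\log(2K)$ and use the bound $Q^*_\alpha\le\sqrt{2\log(2K/\alpha)}$.

\emph{A heteroskedastic column.} Take $\xi$ and $G$ from Lemma~\ref{lem:rep} with $d=m$. For an integer $s\le n/2$ with $m/s\to0$, let $S$ be the set of indices of the $s$ largest $|\xi_t|$. This set is independent of $G$. Let $f\in\R^n$ have independent centered normal entries with variances
\[ \sigma_t^2=\frac12+\frac n{2s}\,\mathbf 1\{t\in S\}. \]
Let $G_S$ consist of the rows of $G$ in $S$. In the orthonormal basis $G(G^\top G)^{-1/2}$, the residual $Mf$ has the covariance
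\[ I+\Delta=\frac12I+\frac12\,(G^\top G/n)^{-1/2}\,(G_S^\top G_S/s)\,(G^\top G/n)^{-1/2}. \]
The conditional variance of $\langle a,f\rangle$ given $Mf$ is
\[ V=\min_{w\in\R^m}\sum_t\sigma_t^2(a-Gw)_t^2\ge\frac12+\frac n{2s\|\xi\|_2^2}\,\min_{w\in\R^m}\|\xi_S-G_Sw\|_2^2, \]
where we used $\|a-Gw\|_2\ge1$ and the formula for $a$. Given $\xi$, the column space of $G_S$ is uniform in $\R^s$, so it captures on average the fraction $m/s$ of $\|\xi_S\|_2^2$. Together with (F4), this gives
\begin{equation}\label{eq:CV}
\|\Delta\|_\op=O_P\big(\sqrt{m/s}\big),\qquad V\ge\frac12+(1-o_P(1))\frac{\|\xi_S\|_2^2}{2s}.
\end{equation}
When $\|\Delta\|_\op\le1/2$, the chi-squared divergence $D$ of $N(0,I+\Delta)$ from $N(0,I)$ satisfies
\begin{equation}\label{eq:chi}
1+D=\det(I-\Delta^2)^{-1/2}\le\exp(m\|\Delta\|_\op^2)=\exp\big(O_P(m^2/s)\big).
\end{equation}
Below we use that, among intervals of a given length, a normal law gives the most mass to the one centered at its mean. Applied conditionally on the residuals, this takes care of $\zeta$.

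\emph{(i).} Take $s=\lfloor n/2\rfloor$, and let the columns of $y$ be independent copies of $f$ under $\Prob_1$. The ratio $\|\xi_S\|_2^2/n$ tends to $\E[\xi_1^2;|\xi_1|>z_{1/4}]>0.92$. So $V\ge1.4$ with probability tending to one. Since $K$ is fixed, \eqref{eq:chi} shows that the divergence between the two laws of $e$, given $(X,\xi)$, is $O_P(1)$.

Suppose that $\Prob_0(t>1.1\,Q^*_\alpha)\to0$ along a subsequence. By the Cauchy--Schwarz inequality, the same is then true under $\Prob_1$. With $Z\sim N(0,I_K)$, we get
\[ 1-\alpha\le\Prob_1(\|y[a]-\zeta\|_\infty\le t)\le\Prob\big(\sqrt{1.4}\,\|Z\|_\infty\le1.1\,Q^*_\alpha\big)+o(1). \]
As $1.1^2<1.4$, the last probability is a constant smaller than $1-\alpha$. This is a contradiction.

\emph{(ii).} Take $s=\lceil n/\sqrt\Gamma\rceil$, so that $m/s\to0$ and $m^2/s=o(L)$. The $s$th largest of the $\xi_t^2$ is $(2+o_P(1))\log(n/s)$. Hence $V\ge\frac13\log\Gamma$ with probability tending to one.

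Under $\Prob_1$, let each column independently be a copy of $f$ with probability $K^{-2/3}$, and standard normal otherwise. By \eqref{eq:chi}, the divergence between the two laws of $e$ is
\[ (1+K^{-4/3}D)^K-1\le\exp\Big(K^{-1/3}\big((2K)^{o_P(1)}-1\big)\Big)-1=o_P(1), \]
uniformly in $K\ge1$. So their total variation distance tends to zero. Conditioning on the residuals and on the types of the columns, we find
\[ \Prob_1\big(\|y[a]-\zeta\|_\infty\le c\sqrt{VL}\big)\le\big(1-K^{-2/3}\,\Prob(|\xi_1|>c\sqrt L)\big)^K\le\tfrac12 \]
for a small absolute constant $c>0$. The last step uses $\Prob(|\xi_1|>u)\ge\frac34\exp(-Cu^2)$. Validity forces $\Prob_1(t>c\sqrt{VL})\ge\frac12-\alpha$, and the same holds under $\Prob_0$ up to $o(1)$. Since $Q^*_\alpha/\sqrt L$ is bounded by a constant that depends only on $\alpha$, this proves (ii).

\emph{(iii).} We first show that, for a constant $\varrho<1$ and with probability tending to one,
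\begin{equation}\label{eq:far}
\max_{\eps\in\{\pm1\}^n}\|M(\eps\cdot a)\|_2\le\varrho .
\end{equation}
Given $a$, the range of $M$ is a uniform subspace of codimension $p-1$ in $a^\perp$. So for a unit vector $w$, the variable $1-\|Mw\|_2^2$ stochastically dominates a ${\rm Beta}(\frac{p-1}2,\frac m2)$ variable. By \citet[Lemma~2.2]{DG}, the latter is smaller than $\eta$ with probability at most $(3\eta n/(p-1))^{(p-1)/2}$. As $\liminf p/n>0$, this is at most $3^{-n}$ for a small constant $\eta$. A union bound gives \eqref{eq:far}.

Fix a design that satisfies \eqref{eq:far}. Form $2^n$ disjoint blocks of $N=\lfloor K/2^n\rfloor$ columns, indexed by the patterns $\eps$, and put $\lambda=\sqrt{2\log N/\varrho}$. Note that $\log N/\log K\to1$. To define $\Prob_1$, start from a standard Gaussian matrix and draw a uniform pattern $\sigma$. In each block $\eps$, choose one column uniformly and add to it the vector $\pm\lambda\,\sigma\cdot\eps\cdot a$, with an independent uniform sign. The resulting law satisfies Assumption~\ref{ass}.

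Given $\sigma$ and these signs, the blocks are independent. In each block the likelihood ratio of the residuals is $N^{-1}\sum_{j\le N}U_j$. Under $\Prob_0$, the $U_j$ are independent copies of $\exp(b\xi_1-b^2/2)$, where $b^2\le\lambda^2\varrho^2=2\varrho\log N$. Choose $r\in(1,2]$ with $r\varrho<1$. The von Bahr--Esseen inequality bounds the $r$th absolute moment of a sum of independent centered variables by twice the sum of their $r$th absolute moments. It gives
\[ \E_0\Big|\frac1N\sum_jU_j-1\Big|^r\le4N^{1-r}\exp\big(r(r-1)b^2/2\big)\le4N^{-(r-1)(1-r\varrho)}. \]
The total variation distance between the two laws of $e$ is therefore at most $2^{n+2}N^{-c}$ for some $c>0$. This tends to zero, because $\log N/n\to\infty$.

In the block $\eps=\sigma$ the added vector is $\pm\lambda a$. Since $Ma=0$, its sign has no effect on the residuals. However, changing this sign moves one coordinate of $y[a]$ by $2\lambda$. Hence $\Prob_1(\|y[a]-\zeta\|_\infty<\lambda)\le\frac12$, and validity forces $\Prob_1(t\ge\lambda)\ge\frac12-\alpha$. The same holds under $\Prob_0$ up to $o(1)$, and $\liminf\lambda/Q^*_\alpha\ge\varrho^{-1/2}>1$. \qed

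\subsection*{Proof of Theorem~\ref{thm:main}}

Existence in (a) and (c) follows from Theorems~\ref{thm:many} and~\ref{thm:gauss}. Existence in (b) follows from Theorems~\ref{thm:few} and~\ref{thm:feweff}.

If $m/\sqrt n$ does not tend to infinity, it is bounded along a subsequence. Theorem~\ref{thm:lower}(i) then gives nonexistence in (a).

For nonexistence in (c), pass to a subsequence along which $m/n$ converges. If the limit is zero, then $\Gamma\to\infty$ and Theorem~\ref{thm:lower}(ii) applies. Otherwise $\log K/n\to\infty$ and Theorem~\ref{thm:lower}(iii) applies.

Finally, if $p/n$ does not tend to zero, we apply Theorem~\ref{thm:lower}(iii) along a subsequence, with $K=2^{n^2}$. This proves nonexistence in (b). \qed

\end{document}
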